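# Optimal sensitivity to the CKM angle $\gamma$ in unpolarized $\Lambda_b^0\to D\Lambda$ and $\Lambda_b^0\to DpK^-$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest asymptotic error on $\gamma$ in unpolarized $\Lambda_b^0\to D\Lambda$ decays is derived for arbitrary hadronic parameters. The improvement from the decay parameter $\alpha$, previously found to be at most 60%, can reach 100%. When the spin–flavor entanglement vanishes, the error is at most 1.36 times that of a spinless decay, and this constant is sharp. In an isobar model with any number of $\Lambda^*$ resonances, the Dalitz plot of $\Lambda_b^0\to DpK^-$ can play the role of $\alpha$. Near generic points where the $b\to u$ and $b\to c$ amplitudes are proportional, both decays reach the spinless sensitivity. Adding the observed $DpK^-$ sample then reduces the asymptotic error by a factor of 1.8.

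&nbsp;

The CKM angle $\gamma$ can be obtained from the interference of tree-level $b\to c$ and $b\to u$ transitions with almost no theoretical error [1]. The standard methods reconstruct the neutral $D$ meson in $CP$ eigenstates (GLW) [2], in $K^\pm\pi^\mp$ (ADS) [3], or in multi-body final states (BPGGSZ) [4]. Present knowledge of $\gamma$ rests on $B$ mesons, so a determination with baryons would be an independent test of the CKM mechanism.

$CP$ violation has now been observed in a charmless $\Lambda_b^0$ decay [5]. For $\gamma$, the most studied baryonic channel is $\Lambda_b^0\to D\Lambda$ [6–8]. Zhang, Jiang, Chen and Qian [9] generated pseudoexperiments with 300 favored events from unpolarized baryons. On a grid of hadronic parameters they found errors of $12$–$36^\circ$, with an improvement of up to 60% from $\alpha$. Rui et al. [10] calculated the amplitudes in perturbative QCD. Du et al. [11] argued that the error grows as the inverse of the spin–flavor concurrence $\mathcal C$, and that polarization is required.

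The decay $\Lambda_b^0\to DpK^-$ offers more data, with $664\pm36$ favored events at $m^2(pK^-)<5\,\mathrm{GeV}^2$ [12]. Its spin structure, however, has been regarded as an obstacle [9,12]. For mesons, the dilution described by a coherence factor [13] can be avoided by a Dalitz-plot analysis [14]. How much such an analysis would gain for $DpK^-$ was left open in Ref. [15].

In this paper we first replace the scan of Ref. [9] by an exact formula, from which sharp bounds follow. We then show that unpolarized $DpK^-$ decays determine $\gamma$ without a coherence factor, and that both channels can reach the sensitivity of a spinless decay. As in Ref. [9], we neglect backgrounds, $D$ mixing and $CP$ violation in $D$ and $\Lambda$ decays. Efficiencies are uniform, charm parameters are known, and $\sin2\gamma\ne0$.

A channel $k$ specifies a $D$ final state, or a bin of its phase space, and a beauty flavor. We set $q_k=-1$ for $\Lambda_b^0$ and $q_k=+1$ for the conjugate process. Let $T_k$, $\bar T_k$ and $Z_k$ be the integrals of $|A_D|^2$, $|\bar A_D|^2$ and $A_D^*\bar A_D$, scaled to the sample size. A spinless decay with $b\to c$ amplitude $a$ and $b\to u$ amplitude $b\,e^{iq_k\gamma}$ has yields

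$$
\mu_k(u,v,z)=T_ku+\bar T_kv+2\,\mathrm{Re}\big(Z_k\,z\,e^{iq_k\gamma}\big),\qquad u=|a|^2,\quad v=|b|^2,\quad z=a^*b. \tag{1}
$$

We write $b/a=r_Be^{i\delta_B}$ and call a $D$ mode *real* if $Z_k$ is real. The $CP$ eigenstates are real, and $K^\pm\pi^\mp$ are real up to terms of order $r_D|\sin\delta_D|\simeq0.01$.

For event densities $\lambda_k(x)$, the Cramér–Rao error $\sigma$ on $\gamma$ is given by

$$
\frac1{\sigma^2}=\min_{d\gamma=1}\mathcal F,\qquad \mathcal F=\sum_k\int\frac{(d\lambda_k)^2}{\lambda_k}\,dx. \tag{2}
$$

The minimum is over variations of all other fit parameters. When the Fisher matrix is nonsingular, a likelihood fit attains this error for large samples [16]. It is a local error, which does not describe discrete ambiguities.

We denote by $\sigma_0$ the error for the spinless decay with the same $D$ channels. Whenever $\sigma_0$ is used, we assume that the spinless yields are positive and that their Fisher matrix is nonsingular.

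For $\Lambda_b^0\to D\Lambda$, the $S$- and $P$-wave amplitudes combine into helicity amplitudes [8], $a_\pm=(a_S\pm a_P)/\sqrt2$ and $b_\pm=(b_S\pm b_P)/\sqrt2$. Each helicity $h=\pm$ has its own $u_h,v_h,z_h$, its own ratio $b_h/a_h=r_he^{i\delta_h}$, and yields $\mu_{kh}$ of the form (1). With $x$ the cosine of the $\Lambda$ helicity angle,

$$
\lambda_k(x)=\tfrac12\sum_h\mu_{kh}(1+h\alpha_\Lambda x)=\tfrac12\mu_k(1+\alpha_k\alpha_\Lambda x). \tag{3}
$$

Here $\mu_k=\mu_{k+}+\mu_{k-}$ and $\alpha_k=(\mu_{k+}-\mu_{k-})/\mu_k$. Integrating Eq. (2) gives

$$
\mathcal F=\sum_k\Big[\frac{(d\mu_k)^2}{\mu_k}+\mu_k\,\iota(\alpha_k)(d\alpha_k)^2\Big],\qquad 
\iota(\alpha)=\frac1{\alpha^2}\Big[\frac{\mathrm{artanh}(\alpha\alpha_\Lambda)}{\alpha\alpha_\Lambda}-1\Big]. \tag{4}
$$

Thus $\mu_k$ and $\alpha_k$ are uncorrelated, with variances $\mu_k$ and $1/(\mu_k\iota)$. Propagating these to $\mu_{k\pm}=\mu_k(1\pm\alpha_k)/2$ gives the covariance matrix

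$$
\begin{pmatrix}\mu_{k+}&0\\0&\mu_{k-}\end{pmatrix}+\tau_k\mu_k\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad 
\tau_k=\tau(\alpha_k)=\frac14\Big[\frac1{\iota(\alpha_k)}-1+\alpha_k^2\Big]. \tag{5}
$$

The angular analysis is therefore equivalent to perfect helicity counting with added anticorrelated noise. For $\alpha_\Lambda=0.75$ [17], $\tau(0)=1.08$ and $\tau(\pm1)=0.84$.

By the Gauss–Markov theorem, Eq. (2) is equivalent to

$$
\sigma^2=\min_g\sum_k\Big[\mu_{k+}g_{k+}^2+\mu_{k-}g_{k-}^2+\tau_k\mu_k(g_{k+}-g_{k-})^2\Big]. \tag{6}
$$

The weights must satisfy $\sum_{k,h}g_{kh}\,d\mu_{kh}=d\gamma$ for every variation of the parameters. This holds for any set of $D$ channels.

The minimum can be found explicitly for two-body modes in the approximation $r_D=0$. There are four channels: favored, suppressed, and $CP$-even for each beauty flavor. Normalize $u_++u_-=1$ and write $\mu_{kh}=w_ky_{kh}$, with

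$$
w=N\big(1,\,1,\,\tfrac\epsilon2,\,\tfrac\epsilon2\big),\qquad y_h=(u_h,\,v_h,\,m_h,\,\bar m_h),\qquad 
m_h,\bar m_h=u_h+v_h+2\sqrt{u_hv_h}\cos(\delta_h\mp\gamma).
$$

Here $N$ is the favored yield and $\epsilon$ is the ratio of the $CP$-even to the favored $D$ branching fraction.

The combination $\sin(\delta_h+\gamma)\,dm_h-\sin(\delta_h-\gamma)\,d\bar m_h$ contains no $d\delta_h$. Using $2\,d\sqrt{u_hv_h}=r_h\,du_h+dv_h/r_h$, it gives the differential form of the GLW construction, $n_h\cdot dy_h=Q_h\,d\gamma$, where

$$
\begin{aligned}
n_h&=\Big(-2\sin\gamma\,(\cos\delta_h+r_h\cos\gamma),\ -2\sin\gamma\,\big(\cos\delta_h+\tfrac{\cos\gamma}{r_h}\big),\ \sin(\delta_h+\gamma),\ -\sin(\delta_h-\gamma)\Big),\\
Q_h&=4\sqrt{u_hv_h}\,(\sin^2\delta_h-\sin^2\gamma).
\end{aligned} \tag{7}
$$

Variations of $u_h,v_h,\delta_h$ span the hyperplane orthogonal to $n_h$. The allowed weights are therefore $g_{kh}=c_hn_{kh}/w_k$ with $c_+Q_++c_-Q_-=1$. Minimizing over $c_\pm$ yields

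$$
\sigma^2=\frac{V_{++}V_{--}-V_{+-}^2}{Q_+^2V_{--}+Q_-^2V_{++}-2Q_+Q_-V_{+-}}, \tag{8}
$$

$$
V_{hh}=\sum_k\frac{n_{kh}^2(y_{kh}+\tau_ky_k)}{w_k},\qquad V_{+-}=-\sum_k\frac{n_{k+}n_{k-}\tau_ky_k}{w_k},\qquad y_k=y_{k+}+y_{k-}.
$$

The same steps for a spinless decay give

$$
\sigma_0^2=\frac1{Q^2}\sum_k\frac{n_k^2y_k}{w_k}, \tag{9}
$$

which is finite unless $\delta_B=\pm\gamma$ modulo $180^\circ$.

Equation (6) also gives a bound for arbitrary $D$ channels. Choose $g_{k+}=0$, and let $g_{k-}$ be the optimal weights for a spinless decay with amplitudes $(a_-,b_-)$ and error $\sigma_-$. Then

$$
\sigma^2\le\sigma_-^2\,\max_k\Big(1+\tau_k\frac{\mu_k}{\mu_{k-}}\Big), \tag{10}
$$

and likewise with the helicities exchanged. When one helicity dominates, as predicted in Ref. [10], this tends to

$$
\sigma\le\sqrt{1+\tau(1)}\;\sigma_0=1.36\,\sigma_0, \tag{11}
$$

whatever the amplitude ratio of the other helicity.

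The constant cannot be lowered. Let $u_+,v_+\to0$ at fixed $r_+,\delta_+$ in Eq. (8). The limit is $\sigma^2=\sigma_0^2[1+\tau(1)\sin^2\chi]$, where $\chi$ is the angle between $n_+$ and $n_-$ in the metric $y_k/w_k$. Take $\gamma=65^\circ$, $r_-=0.4$ and $\delta_\pm=180^\circ$. The scalar product of $n_+$ and $n_-$ is positive at $r_+=r_-$. It is negative at large $r_+$, where the first components dominate and have opposite signs. Hence $\chi=90^\circ$ at some intermediate $r_+$.

We now compare with a fit to the decay rates alone. These depend only on the helicity sums $u,v,z$, and the concurrence is

$$
\mathcal C=\frac{2\sqrt{uv-|z|^2}}{u+v}=\frac{2|a_+b_--a_-b_+|}{u+v}.
$$

For $\mathcal C\neq0$, the matrix $W$ with rows $(a_h,b_h)$ is invertible. The entries $u,v,z$ of $W^\dagger W$ can then be varied freely. For real modes, a change of $\gamma$ at fixed $u$, $v$, $\mathrm{Re}\,z\cos\gamma$ and $\mathrm{Im}\,z\sin\gamma$ leaves every rate unchanged. The rates thus carry no information on $\gamma$, and the improvement from $\alpha$ is 100% wherever $\sigma$ is finite.

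The physical $K\pi$ phase gives the rates only a little information. The variation above changes $\mathrm{Im}(ze^{iq\gamma})$ by $(-\mathrm{Im}\,z/\sin\gamma+q\,\mathrm{Re}\,z/\cos\gamma)\,d\gamma$. The first term can be cancelled by a shift of $u-v$ at fixed $u+v$. Only the four $K\pi$ yields then change, and Eq. (2) gives

$$
\frac1{\sigma_{\rm rates}^2}\le\Big(\frac{Nr_D\sin\delta_D\,\mathrm{Re}\,z}{\cos\gamma}\Big)^2\sum_{k\in K\pi}\frac1{\mu_k}. \tag{12}
$$

Take $N=300$, $u=1$, $v=0.16$, $\gamma=65^\circ$, $r_D=0.059$ and $|\sin\delta_D|\le0.21$ [18]. The suppressed and favored yields per flavor are at least 17.4 and 142. With two-body modes, $\sigma_{\rm rates}$ therefore exceeds $45^\circ$ for all strong phases and every $\mathcal C\neq0$.

The improvement also reaches 100% with the full set of modes of Ref. [9]. Keep the values $r_{B,S}=0.4$ and $r_{B,P}=0.3$ used there, and choose $|a_P/a_S|^2=4/3$ and $\delta_{B,P}=\delta_{B,S}+180^\circ$. Then $z=0$, so no rate depends on $\gamma$, while $|z_+-z_-|\ge0.1\,|a_Sa_P|>0$.

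At this point the fit with $\alpha$ still has a finite error. The vectors $(T_k,\bar T_k,\mathrm{Re}Z_k,\mathrm{Im}Z_k)$ of the $K_S^0\pi^+\pi^-$ bins span $\mathbb R^4$. A variation with $\mathcal F=0$ must therefore preserve both $z_he^{i\gamma}$ and $z_he^{-i\gamma}$ up to a common normalization, which forces $d\gamma=0$.

We turn to $\Lambda_b^0\to DpK^-$, where $x=(m,\theta)$ denotes the $pK^-$ mass and helicity angle. Consider $n$ resonances with spins $J_j$, parities $P_j$ and known line shapes $f_j(m)$. We assume that resonances 1 and 2 have opposite parity.

We also assume that the $f_j$ continue analytically to a common domain, symmetric about the real axis. In this domain each has no zeros and one simple pole $m_j$, and the poles are distinct with $\mathrm{Im}\,m_j<0$. Breit–Wigner functions have these properties. The continuation of the complex conjugate, $f_j^*$, has its pole at $m_j^*$.

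Because $D$ is spinless, the resonance helicity is $\pm\frac12$. For unpolarized $\Lambda_b^0$ the two values add incoherently, with weak couplings $H_{j\pm}$. Parity relates the strong couplings of the two proton helicities by $\eta_j=P_j(-1)^{J_j-1/2}$, up to a common sign.

The identities $d^J_{-\frac12,-\frac12}=d^J_{\frac12,\frac12}$ and $d^J_{-\frac12,\frac12}=-d^J_{\frac12,-\frac12}$ show that both resonance helicities are described by the same two-component function,

$$
F_j(x)=f_j(m)\,\Phi_j(\theta),\qquad \Phi_j=\sqrt{J_j+\tfrac12}\,\Big(d^{J_j}_{\frac12,\frac12}(\theta),\ \eta_j\,d^{J_j}_{\frac12,-\frac12}(\theta)\Big). \tag{13}
$$

The $b\to c$ amplitude is $a(x)=\sum_ja_j\otimes F_j(x)$, with $a_j=(H_{j+},\eta_jH_{j-})\in\mathbb C^2$. The $b\to u$ amplitude $b(x)$ is built in the same way from vectors $b_j$. With respect to the phase-space measure, the densities are

$$
\lambda_k(x)=\mu_k\big(\|a(x)\|^2,\ \|b(x)\|^2,\ \langle a(x),b(x)\rangle\big). \tag{14}
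$$

They depend on the couplings only through the Gram matrices $\mathsf A_{ij}=a_i^\dagger a_j$, $\mathsf B_{ij}=b_i^\dagger b_j$ and $\mathsf G_{ij}=a_i^\dagger b_j$. A common $U(2)$ rotation of all the vectors is therefore unobservable.

The Gram elements multiply the functions $f_i^*f_jK_{ij}$, where $K_{ij}(\theta)=\Phi_i^\dagger\Phi_j$ is real and nonzero at $\theta=0$. The relation $d^J_{\frac12,\pm\frac12}(\pi-\theta)=(-1)^{J+1/2}d^J_{\frac12,\mp\frac12}(\theta)$ gives $K_{ij}(\pi-\theta)=P_iP_jK_{ij}(\theta)$.

The additional constraint on $\gamma$ comes from the fact that all the vectors lie in a two-dimensional space. Such rank conditions are familiar from partial-wave analysis [19]. Here the condition can be solved explicitly whenever the functions $f_i^*f_jK_{ij}$ are linearly independent.

For example, take the $\Lambda(1520)$ with $J^P=\frac32^-$, a $\frac12^+$ resonance and a $\frac12^-$ resonance. In terms of Legendre polynomials $L_\ell(\cos\theta)$,

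$$
K_{11}=1+L_2,\quad K_{22}=K_{33}=1,\quad K_{12}=\sqrt2L_1,\quad K_{23}=L_1,\quad K_{13}=\sqrt2L_2.
$$

Consider a vanishing linear combination of the nine functions. In its $L_0$ and $L_1$ components, each term has a pole that no other term shares, so its coefficient is zero. The same then holds for the two remaining terms of the $L_2$ component.

Given this independence, the favored, suppressed and $CP$-even modes, taken as real, measure $\mathsf A$, $\mathsf B$ and $\mathsf S_q=e^{iq\gamma}\mathsf G+e^{-iq\gamma}\mathsf G^\dagger$ for $q=\pm$. Restrict these matrices to two resonances whose $a_j$ are linearly independent. The $2\times2$ matrix $\mathbf a=(a_1\ a_2)$ is then invertible, and with $\mathbf b=(b_1\ b_2)$,

$$
\mathsf G^\dagger\mathsf A^{-1}\mathsf G=\mathbf b^\dagger\mathbf a\,(\mathbf a^\dagger\mathbf a)^{-1}\mathbf a^\dagger\mathbf b=\mathsf B .
$$

Write $\hat{\mathsf X}=\mathsf A^{-1/2}\mathsf X\,\mathsf A^{-1/2}$ and define the measured Hermitian matrices

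$$
\Sigma=\tfrac14(\hat{\mathsf S}_-+\hat{\mathsf S}_+),\qquad \Delta=\tfrac14(\hat{\mathsf S}_--\hat{\mathsf S}_+),\qquad M=i[\Sigma,\Delta].
$$

Since $\hat{\mathsf G}=\Sigma/\cos\gamma+i\Delta/\sin\gamma$, the rank condition becomes

$$
\hat{\mathsf B}=\frac{\Sigma^2}{\cos^2\gamma}+\frac{\Delta^2}{\sin^2\gamma}+\frac{2M}{\sin2\gamma}. \tag{15}
$$

Cyclicity of the trace gives $\mathrm{tr}(\Sigma^2M)=\mathrm{tr}(\Delta^2M)=0$. For $M\ne0$ we obtain

$$
\sin2\gamma=\frac{2\,\mathrm{tr}M^2}{\mathrm{tr}(\hat{\mathsf B}M)}. \tag{16}
$$

The second solution, $90^\circ-\gamma$, satisfies Eq. (15) only if $(\Sigma^2-\Delta^2)\cos2\gamma=0$. If $\cos2\gamma=0$, it coincides with $\gamma$ modulo $180^\circ$. Thus $\gamma$ is unique modulo $180^\circ$ when $M\neq0$ and $\Sigma^2\ne\Delta^2$.

To see that these conditions can be met, take $a_1=(1,0)$, $a_2=(0,1)$, $b_1=0$ and $b_2=(r,0)$. Then

$$
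M=-\tfrac14r^2\sin2\gamma\ \mathrm{diag}(1,-1),\qquad \Sigma^2-\Delta^2=\tfrac14r^2\cos2\gamma\ \mathbb 1 .
$$

The conditions fail only where certain polynomials in the couplings vanish. Uniqueness therefore holds for *generic* couplings, meaning all those outside a proper real-algebraic subset. In this example the interference term is odd in $\cos\theta$, so $\gamma$ is determined although the coherence factor is zero.

We next derive the sensitivity of both decays near a point with a universal amplitude ratio,

$$
b(x)=\zeta\,a(x),\qquad \zeta=r_Be^{i\delta_B}.
$$

Naive factorization gives such a point. For $D\Lambda$, Ref. [9] noted its similarity to the mesonic case. The question is whether the mesonic sensitivity persists nearby, since we have seen that the rate-only fit with real modes loses it at any $\mathcal C\ne0$.

No linear independence of the $f_i^*f_jK_{ij}$ is assumed from here on. The $D\Lambda$ density also has the form (14), with components $a_\pm\sqrt{(1\pm\alpha_\Lambda x)/2}$ for $a(x)$.

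Let $I(x)=\|a(x)\|^2$ be normalized to one and positive on the closed fit region. For $DpK^-$ positivity is generic, since a zero imposes at least four real conditions on the couplings and $x$ has two coordinates. For any variation define $\xi=\langle a,da\rangle/I$ and $\xi'=\langle a,db\rangle/I$. Then

$$
d\|a\|^2=2I\,\mathrm{Re}\,\xi,\qquad d\|b\|^2=2I\,\mathrm{Re}(\zeta^*\xi'),\qquad d\langle a,b\rangle=I\,(\zeta\xi^*+\xi').
$$

Apart from the factor $I$, these are the variations of $u,v,z$ when spinless amplitudes $(1,\zeta)$ are shifted by $(\xi,\xi')$. With $\mathcal F_0$ the spinless Fisher form,

$$
\mathcal F=\int I(x)\,\mathcal F_0\big[d\gamma,\xi(x),\xi'(x)\big]\,dx\ \ge\ \frac{d\gamma^2}{\sigma_0^2}. \tag{17}
$$

Equality holds for $da=\xi a$ and $db=\xi'a$ with the constants that minimize $\mathcal F_0$. Hence $\sigma=\sigma_0$ at the universal point.

To extend this to a neighborhood, we show that $\mathcal F$ vanishes only along exact symmetries. If $\mathcal F=0$, the nonsingularity of the spinless Fisher matrix implies $d\gamma=0$ and, for all $x$,

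$$
\mathrm{Re}\langle a(x),da(x)\rangle=0,\qquad \langle a(x),dc(x)\rangle=0,\qquad dc\equiv db-\zeta\,da. \tag{18}
$$

For $D\Lambda$ with $a_+a_-\neq0$, the functions $1\pm\alpha_\Lambda x$ are independent. Equation (18) then gives $\mathrm{Re}(a_h^*da_h)=0$ and $dc_h=0$, which are the unobservable rephasings of the two helicities.

For $DpK^-$, first take $a_1=(1,0)$, $a_2=(0,1)$ and $a_j=0$ for $j\ge3$. For any $w(x)=\sum_jw_j\otimes F_j(x)$,

$$
\langle a,w\rangle=\sum_jf_j\,\big(w_{j1}f_1^*K_{1j}+w_{j2}f_2^*K_{2j}\big).
$$

One of $K_{1j}$ and $K_{2j}$ is even in $\cos\theta$ and the other is odd. The residue at $m_j$ therefore vanishes only if $w_j=0$. Taking $w=dc$ gives $dc=0$.

Now take $w=da$. In the lower half plane, the complex-conjugate term in $\mathrm{Re}\langle a,da\rangle$ has poles only at $m_1$ and $m_2$. The same argument gives $da_j=0$ for $j\ge3$, leaving

$$
|f_1|^2K_{11}\,\mathrm{Re}\,da_{11}+|f_2|^2K_{22}\,\mathrm{Re}\,da_{22}+K_{12}\,\mathrm{Re}\big[(da_{21}+da_{12}^*)f_1^*f_2\big]=0 .
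$$

Separating the even and odd parts and taking residues shows that the matrix $da_{jh}$ is anti-Hermitian. Together with $db=\zeta\,da$, this is a $U(2)$ rotation.

The linear system (18) has coefficients that are polynomial in the real and imaginary parts of the couplings. It has the largest rank allowed by $U(2)$ at one point, and hence for generic $a_j$.

In coordinates transverse to the symmetries, the Fisher matrix of either decay is thus nonsingular, and it depends smoothly on the couplings. At a distance $\varepsilon$ from such a universal point,

$$
\sigma=\sigma_0\,[1+O(\varepsilon)]. \tag{19}
$$

This holds for any number of resonances, with all couplings free in the fit.

Two consequences follow. First, the derivatives of the $DpK^-$ densities are polynomial in the $a_j$ and $b_j$, and we have found a point where their only null directions are the $U(2)$ rotations. The same is then true for generic couplings, universal or not. The two-body modes therefore determine $\gamma$ locally for any $n\ge2$, even when they are exactly real.

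Second, consider a sequence of $D\Lambda$ amplitudes with $\mathcal C\to0$ and convergent $u,v,z$. Along any subsequence on which the amplitudes converge, the limit is universal. If both helicities survive, Eq. (19) applies, and otherwise Eq. (11) does. Therefore

$$
\limsup_{\mathcal C\to0}\ \sigma\le1.36\,\sigma_0. \tag{20}
$$

Polarization cannot increase $\sigma$, because integrating over the additional angles returns Eq. (3). The optimal local error thus does not follow the $1/\mathcal C$ law of Ref. [11] at any polarization. The discrete GLW ambiguities do remain at $\mathcal C=0$ if only real modes are used.

For numerical values we substitute $\gamma=65^\circ$ and $\epsilon=0.14$, corresponding to $K^+K^-$ and $\pi^+\pi^-$ [20]. The amplitudes of Ref. [10], with a CKM ratio of 0.37, give

- $(u_h,r_h,\delta_h)=(0.954,\,0.86,\,-37^\circ)$ for the dominant helicity, which we label $-$;
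- $(u_h,r_h,\delta_h)=(0.046,\,0.25,\,5^\circ)$ for the other.

Then $(Q_-,Q_+)=(-1.54,-0.037)$ and $N(V_{--},V_{++},V_{+-})=(104,\,65,\,-52)$, and Eq. (8) gives $\sigma\simeq290^\circ/\sqrt N$. For these amplitudes Ref. [11] quotes $11^\circ$ from the full Run 3 sample with 5% polarization. A local error of that size needs only about 700 favored events and no polarization.

Table 1 evaluates Eq. (9), which by Eq. (19) is the limiting error in both channels. For equal $r_B$, $\delta_B$ and relative $D$ efficiencies, adding $DpK^-$ reduces the error by $\sqrt{964/300}=1.8$, whichever $D$ modes are used.

| Sample | $N$ | $\delta_B=0^\circ$ | $\delta_B=150^\circ$ | $\delta_B=180^\circ$ |
|---|---|---|---|---|
| $D\Lambda$, yield assumed in [9] | 300 | $16.3^\circ$ | $13.8^\circ$ | $11.7^\circ$ |
| $DpK^-$, yield observed in [12] | 664 | $10.9^\circ$ | $9.3^\circ$ | $7.9^\circ$ |
| Both | 964 | $9.1^\circ$ | $7.7^\circ$ | $6.5^\circ$ |

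*Table 1: Asymptotic errors on $\gamma$ in the limit of a universal ratio with $r_B=0.4$, using two-body modes with $r_D=0$. For $r_B=0.34$, as suggested by the rate ratio in Ref. [12], the $DpK^-$ row becomes $12.5^\circ$, $11.2^\circ$ and $9.3^\circ$. Near $\delta_B=\pm\gamma$ modulo $180^\circ$, multi-body $D$ modes are needed.*

These numbers are conditional projections. No pseudoexperiments were performed, and finite-sample corrections may be sizeable at present yields, especially for the $DpK^-$ fit with its $8n-4$ hadronic parameters. The $DpK^-$ results also rely on the isobar model and omit $Dp$ and $DK^-$ resonances. The neighborhood in Eq. (19) can be small if one helicity dominates all resonances, and we have not proved an analogue of Eq. (11) for that case. The $D\Lambda$ results need no hadronic model.

In summary, Eqs. (6) and (8) give the optimal $D\Lambda$ sensitivity for all hadronic parameters, and the benefit of $\alpha$ is not limited to 60%. The larger $DpK^-$ sample contains a constraint of the same kind, which can remove the spin dilution without polarization. This motivates a simultaneous amplitude analysis of the favored, suppressed and $CP$-even $DpK^-$ samples at LHCb, alongside the angular analysis of $\Lambda_b^0\to D\Lambda$.

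## References

[1] J. Brod and J. Zupan, JHEP 01 (2014) 051.

[2] M. Gronau and D. London, Phys. Lett. B 253 (1991) 483; M. Gronau and D. Wyler, Phys. Lett. B 265 (1991) 172.

[3] D. Atwood, I. Dunietz and A. Soni, Phys. Rev. Lett. 78 (1997) 3257.

[4] A. Giri, Y. Grossman, A. Soffer and J. Zupan, Phys. Rev. D 68 (2003) 054018; A. Bondar and A. Poluektov, Eur. Phys. J. C 47 (2006) 347.

[5] LHCb collaboration, Nature 643 (2025) 1223.

[6] I. Dunietz, Z. Phys. C 56 (1992) 129.

[7] A. K. Giri, R. Mohanta and M. P. Khanna, Phys. Rev. D 65 (2002) 073029.

[8] C.-Q. Geng, X.-N. Jin, C.-W. Liu, Z.-Y. Wei and J. Zhang, Phys. Lett. B 834 (2022) 137429.

[9] S. Zhang, Y. Jiang, Z. Chen and W. Qian, arXiv:2112.12954.

[10] Z. Rui, Z.-T. Zou, Y. Li and Y. Li, arXiv:2604.17877.

[11] Y. Du, C.-Q. Geng, X.-G. He, C.-W. Liu, S.-L. Liu and X.-Y. Liu, arXiv:2605.09682.

[12] LHCb collaboration, Phys. Rev. D 104 (2021) 112008.

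[13] M. Gronau, Phys. Lett. B 557 (2003) 198.

[14] T. Gershon, Phys. Rev. D 79 (2009) 051301; T. Gershon and M. Williams, Phys. Rev. D 80 (2009) 092002.

[15] T. Gershon, arXiv:1702.01535.

[16] A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.

[17] BESIII collaboration, Nature Phys. 15 (2019) 631.

[18] LHCb collaboration, JHEP 12 (2021) 141.

[19] S. U. Chung and T. L. Trueman, Phys. Rev. D 11 (1975) 633.

[20] Particle Data Group, S. Navas et al., Phys. Rev. D 110 (2024) 030001.
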